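\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\be}{{\bar\eta}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
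\newcommand{\cM}{\mathcal M}
\newcommand{\Car}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Semiampleness of the moduli part in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Z$ be a fibration from a normal projective variety onto a curve over a finite field or over $\Fpb$. Let $(X/Z,B)$ be a pair with Property $(\ast)$ whose geometric generic fibre is log canonical and has a log resolution. We prove that the moduli part is semiample as soon as $K_X+B$ is $f$-semiample. There is no restriction on $p$, on the dimension, or on the Kodaira dimension of the fibres, and the minimal model program is not used. The statement is false in characteristic $0$. As a corollary, the nef moduli part that Benozzo attaches to a threefold fibred over a curve is semiample over $\Fpb$ for $p>5$.
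\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The canonical bundle formula splits the log canonical divisor of a fibred pair into a part coming from the base and a part recording how the fibres vary. For a fibration $f\colon X\to Z$ and a pair $(X,B)$ it reads
\[
K_X+B=f^*(K_Z+B_Z)+M_X,
\]
where the discriminant $B_Z$ is defined by log canonical thresholds and $M_X$ is the moduli part. The formula is useful to the extent that $M_X$ is positive.

In characteristic $0$, Ambro, Cascini, Shokurov and Spicer \cite{ACSS} proved, assuming termination of flips, that $M_X$ becomes nef on a suitable birational model when $K_X+B$ is $f$-nef. Their proof goes through models satisfying a condition called Property $(\ast)$. When $K_X+B$ is $f$-trivial, the moduli part is even b-semiample (\cite{BFMT}, see also \cite{HLS}). For general fibrations it is not. If $C$ is a complex curve of genus at least $2$, $f\colon C\times C\to C$ is a projection and $B$ is the diagonal, then $M_X$ is nef and big but not semiample \cite[\S 3]{Keel}.

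In characteristic $p$, Patakfalvi \cite{Pat} proved nefness theorems for the relative log canonical divisor when the general fibres are sharply $F$-pure, and Witaszek \cite{Wit} studied fibrations of relative dimension one. The closest result to ours is the main theorem of Benozzo \cite{Ben}. Suppose that $Z$ is a curve, that $p>2$, and that the geometric generic fibre is normal and log canonical (the pair is then called GGLC). Assuming the log minimal model program (MMP), inversion of adjunction and the existence of log resolutions in dimension up to $\dim X$, she constructs a model with Property $(\ast)$ whose moduli part is nef.

There is a reason to hope for more than nefness. Keel \cite[Theorem 0.4]{Keel} showed that in characteristic $p$ the relative dualising sheaf of the universal stable curve is semiample, and the example above becomes semiample too. Our main result shows that, over finite fields, this holds for fibres of every dimension.

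\begin{introthm}[see Theorem \ref{t-main}]\label{t-A}
Let $k$ be an algebraic extension of $\mathbb F_p$. Let $f\colon X\to Z$ be a fibration from a normal projective variety onto a normal curve over $k$, and let $(X/Z,B)$ be a GGLC pair satisfying Property $(\ast)$. Assume that the geometric generic fibre $(X_\be,B_\be)$ has a log resolution, which is automatic if $\dim X\le 4$. If $K_X+B$ is $f$-semiample, then $M_X$ is semiample.
\end{introthm}

The converse is clear. The fibres may have any non-negative Kodaira dimension, and they need not be klt or $F$-pure. The first step of the proof is nefness, for which we need none of the conjectural assumptions of \cite[\S 7.3]{Ben}.

\begin{introthm}[see Theorem \ref{t-main}]\label{t-B}
Let $f\colon X\to Z$ be a fibration from a normal projective variety onto a normal curve over any perfect field of characteristic $p>0$, and let $(X/Z,B)$ be a GGLC pair satisfying Property $(\ast)$. If $K_X+B$ is $f$-nef, then $M_X$ is nef.
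\end{introthm}

For threefolds, Benozzo's models exist and the required case of abundance is known.

\begin{introcor}[see Corollary \ref{c-three}]
Let $f\colon X\to Z$ be a fibration from a normal projective $\Q$-factorial threefold onto a curve over $\Fpb$, with $p>5$. Let $(X/Z,B)$ be a dlt GGLC pair with $B\ge0$ and $K_X+B$ $f$-nef. Then there is a birational model $(Y/Z,C)$ with Property $(\ast)$, crepant to $(X/Z,B)$ over the generic point of $Z$, whose moduli part is semiample.
\end{introcor}

One would like Theorem \ref{t-A} over every perfect field and without the log resolution. We do not prove this. The assumption on $k$ is used once, to trivialise nef vector bundles of degree zero. The MMP is also still needed to pass from an arbitrary pair to a relatively minimal one with Property $(\ast)$.

Here is the strategy. We filter the sections on the geometric generic fibre by the degrees of the line bundles that they span on covers of $Z$. The Cartier operator respects this filtration. As a result, the filtration is controlled by valuations whose log discrepancy is at most the corresponding degree of $M_X$ (Proposition \ref{p-key}). This gives nefness. By Keel's theorem, it remains to study the subvarieties of the relative canonical model on which the moduli part is not big. The same argument shows that the maximal ones are images of log canonical centres. A Riemann--Roch argument then shows that they are dominated by products. Finally, we show that the way in which these products are glued is constant along $Z$.

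Several ideas are borrowed. Log discrepancies of real valuations in characteristic $p$ were studied by Canton \cite{Can}, starting from a formula of Cascini, Musta\c{t}\u{a} and Schwede; our definition follows Temkin's K\"ahler seminorm \cite{Tem}. Filtrations by minima are as in \cite{BC}, and producing a valuation from an extremal seminorm goes back to Bergman \cite{Ber}. Stable images of the Frobenius trace are used for positivity in \cite{Pat}. Proposition \ref{p-intersection} is modelled on the fact that sums of Frobenius-compatible ideals are compatible \cite{Sch}.

\section{Notation and conventions}

\begin{itemize}
\item The field $k$ is perfect of characteristic $p>0$, and $q=p^e$. From \S\ref{s-tools} to the end of Section \ref{s-gluing}, $k$ is algebraically closed.
\item A \emph{fibration} is a projective morphism $f$ of normal varieties with $f_*\cO=\cO$.
\item $Z$ is a normal projective curve, $\K$ is an algebraic closure of $k(Z)$, and $\be=\Spec\K$. A \emph{base change} is a finite morphism $Z'\to Z$ of normal curves with $k(Z')\subseteq\K$. Degrees of divisors and bundles on $Z'$ are always divided by $[k(Z'):k(Z)]$.
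\item For a fibration $f$ onto $Z$, we put $R(f)=\sum_z\bigl(f^*z-(f^*z)_{\rm red}\bigr)$.
\item A \emph{pair} $(X,\Delta)$ is a normal variety with a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. For a birational morphism $\pi\colon Y\to X$, we write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Log resolutions are projective. They exist in dimension at most $3$ \cite{CP}.
\item The \emph{strata} of a log smooth pair $(Y,\Delta_Y)$ are $Y$ itself and the irreducible components of intersections of components of coefficient $1$.
\item Unless stated otherwise, valuations are real and trivial on the ground field. A valuation is \emph{divisorial} if it is a positive multiple of some $\ord_P$. We often omit pull-backs of $\Q$-Cartier divisors from the notation.
\end{itemize}

\subsection{The moduli part}

We recall the definitions of \cite{ACSS,Ben} over a curve.

\begin{definition}
Let $f\colon X\to Z$ be a fibration and $(X,B)$ a pair with $B\ge0$. We call $(X/Z,B)$ \textbf{GGLC} if $X_\be$ is normal and $(X_\be,B_\be)$ is log canonical. A GGLC pair satisfies \textbf{Property $(\ast)$} if there is a reduced divisor $\Sigma_Z$ on $Z$ such that:
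\begin{itemize}
\item[(a)] the vertical part of $B$ is $(f^*\Sigma_Z)_{\rm red}$;
\item[(b)] $(X,B+f^*(\Sigma-\Sigma_Z))$ is log canonical for every reduced divisor $\Sigma\ge\Sigma_Z$.
\end{itemize}
\end{definition}

In this case the log canonical threshold of $f^*z$ is $0$ for $z\in\Sigma_Z$ and $1$ otherwise. So the discriminant is $\Sigma_Z$, and the \textbf{moduli part} is
\begin{equation}\label{e-moduli}
M_X=K_X+B-f^*(K_Z+\Sigma_Z)=K_{X/Z}+B^h-R(f),
\end{equation}
where $B^h$ is the horizontal part of $B$.

\subsection{Results from the literature}\label{s-tools}

\begin{itemize}
\item[(T1)] Let $N$ be a nef Cartier divisor on a projective variety $V$. A subvariety $T$ is \emph{null} if $N^{\dim T}\cdot T=0$. The union $\EE(N)$ of the null subvarieties is closed, its components are null, and it is the augmented base locus of $N$ \cite[Theorem 1.1]{CMM}. If $N|_{\EE(N)}$ is semiample, then $N$ is semiample \cite[Theorem 0.2]{Keel}.
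\item[(T2)] Let $h\colon V\to Z$ be projective, $N$ nef and $h$-ample, and $\cF$ coherent. There is a divisor $D$ on $Z$ such that $h_*(\cF(mN))\otimes\cO_Z(D)$ is globally generated for all $m\gg0$. This follows from Fujita vanishing \cite{Fuj} for the ample divisor $N+h^*z$.
\item[(T3)] A vector bundle on $Z$ of slope $>t$ has, after a Frobenius base change, a line subbundle of degree $>t$, by Riemann--Roch. If $k=\Fpb$, a nef vector bundle of degree $0$ becomes trivial after a base change \cite{LS}.
\item[(T4)] Let $(\cO,\mathfrak m)$ be a positive-dimensional local ring of a normal variety. Any two divisorial valuations centred at $\mathfrak m$ are bounded on $\cO$ by constant multiples of each other \cite{Rees2}. The multiplicity of $\cO/(\phi)$ equals $\sum d_iv_i(\phi)$, for finitely many such valuations $v_i$ and numbers $d_i>0$ independent of $\phi$ \cite{Rees1}.
\item[(T5)] A valuation of a function field over an algebraically closed field can be approximated, on any finite set of non-zero functions, by valuations $c\ord_P$ with $c\in\Q_{\ge0}$ \cite[\S 2]{BJ}.
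\item[(T6)] Let $W\to T$ be a finite surjective morphism of projective $k$-schemes and $\cL$ a line bundle on $T$. If a section of $\cL_W$ has equal pull-backs to $(W\times_TW)_{\rm red}$, then some $p^e$-th power of it descends to $T$ \cite[Theorem 4.1]{BS}.
\end{itemize}

\section{Singularities of fibrations}

\subsection{Base change}

Call a fibration $Y\to Z$ \emph{reduced} if $Y_\be$ is normal and all closed fibres are reduced. It is then smooth in codimension one. Hence every $Y\times_ZZ'$ is normal, is a reduced fibration over $Z'$, and has the pull-back of $K_{Y/Z}$ as its relative canonical divisor.

\begin{lemma}\label{l-basechange}
Let $f\colon Y\to Z$ be a fibration with $Y_\be$ normal. There is a base change such that the normalisation $Y'$ of $Y\times_ZZ'$ is a reduced fibration over $Z'$. If $\rho\colon Y'\to Y$ is the induced map, then
\[
K_{Y'/Z'}\le\rho^*(K_{Y/Z}-R(f)),
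\]
where both canonical divisors are defined by the same rational form.
\end{lemma}

\begin{proof}
The first statement is the reduced fibre theorem (\cite{BLR}, \cite[Lemma 2.13]{dJ}). Under any normalised base change, the new relative canonical divisor is at most the pull-back of the old one, since over the regular locus the difference is the conductor.

Fix $z\in Z$, a uniformiser $t$ at $z$, and $l$ prime to $p$. Let $f_l\colon Y_l\to Z_l$ be the normalised base change obtained by adjoining $t^{1/l}$. By the tame Hurwitz formula, $K_{Y_l/Z_l}-R(f_l)$ is the pull-back of $K_{Y/Z}-R(f)$ near $z$. Also $R(f_l)$ is at most the pull-back of $\frac1lz$ there. Comparing on a common base change of $Z_l$ and $Z'$ gives
$K_{Y'/Z'}\le\rho^*(K_{Y/Z}-R(f)+\frac1lf^*z)$ near $z$. Now let $l\to\infty$.
\end{proof}

The lemma will reduce our theorems to the following situation.

\begin{setup}\label{setup}
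The fibration $f\colon X\to Z$ is reduced, of positive relative dimension. The pair $(X,\Delta)$ has $\Delta\ge0$, and $(X_\be,\Delta_\be)$ is log canonical. We put $L=K_{X/Z}+\Delta$. A \emph{model} is a birational morphism $\pi\colon Y\to X$ such that $Y\to Z$ is a reduced fibration.
\end{setup}

Nothing more is assumed about the closed fibres. The set-up is stable under base change. After a base change, any normal projective modification of $X_\be$ comes from a model, and any finite set of its subvarieties is defined over $k(Z)$.

\subsection{Log discrepancies of real valuations}

Let $F$ be a function field of dimension $d$ over an algebraically closed field $\kappa$ of characteristic $p$. A \emph{logarithmic form} is a non-zero form $\theta=d\log x_1\wedge\dots\wedge d\log x_d$. The $x_i$ are then a separating transcendence basis and a $p$-basis. So each $\phi\in F$ has a unique expansion as below, and the Cartier operator $\Car$ is given by
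\begin{equation}\label{e-cartier}
\phi=\sum_{J\in\{0,\dots,q-1\}^d}\phi_J^qx^J,\qquad \Car^e(\phi\theta)=\phi_0\theta.
\end{equation}
Taking $x_1$ to be a local equation of a prime divisor $Q$ on a normal variety with function field $F$, we get, for every rational top form $\omega$,
\begin{equation}\label{e-horizontal}
\ord_Q(\Car^e\omega)+1\ge(\ord_Q\omega+1)/q.
\end{equation}

Now let $Y\to Z$ be a reduced fibration, $\kappa=\K$, and $\omega$ a rational top form on $Y_\be$. After a base change, $\omega$ and $\Car^e\omega$ are rational sections of $\omega_{Y/Z}$. For every vertical prime divisor $Q$ we have
\begin{equation}\label{e-vertical}
\ord_Q(\Car^e\omega)\ge\ord_Q(\omega)/q.
\end{equation}
Indeed, multiplying by a power of a uniformiser of $Z$, we may assume $\ord_Q\omega=0$. Choose units $x_i$ that are relative \'etale coordinates at the generic point of $Q$. The $x^J$ generate $\cO_{Y,Q}$ over $\cO_{Y,Q}^q\cdot\cO_{Z,z}$, so $\phi_0$ is regular along $Q$ if $\phi$ is.

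\begin{definition}
Let $(X,\Delta)$ be a pair with function field $F$, and $v$ a valuation with a centre on $X$. Write $v(\theta)=v(\dv\theta+\Delta)$. The \textbf{log discrepancy} of $v$ is
\[
A(v)=\sup\{-v(\theta):\theta\text{ is a logarithmic form}\}.
\]
\end{definition}

For $v=\ord_P$ this is the usual log discrepancy, because logarithmic forms have at most a simple pole along $P$, and some have one.

\begin{lemma}\label{l-snc}
Suppose that near the centre of $v$ the pair $(X,\Delta)$ is log smooth with coefficients at most $1$. If $A(v)\le0$, then the centre of $v$ is a stratum.
\end{lemma}

\begin{proof}
Take regular parameters $x_1,\dots,x_c$ at the generic point of the centre, with $\Delta=\sum b_i\dv x_i$ there. Complete them by lifts of a separating transcendence basis of the residue field. The resulting form has $-v(\theta)=\sum_{i\le c}(1-b_i)v(x_i)$. Hence every $b_i$ equals $1$.
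\end{proof}

Where no resolution is available, we use the next result.

\begin{proposition}\label{p-approx}
Let $(X,\Delta)$ be a projective pair over $\kappa$, let $A(v)<\infty$, and let $\cI_1,\dots,\cI_l$ be non-zero ideal sheaves. For every $\eps>0$ there is a divisorial or trivial valuation $w$ with $A(w)<A(v)+\eps$ and $|w(\cI_i)-v(\cI_i)|<\eps$ for all $i$. In particular, if $(X,\Delta)$ is log canonical, then $A(v)\ge0$ for every valuation $v$.
\end{proposition}

\begin{proof}
Fix a small rational $\delta>0$ and put $\rho=dp\delta$. Choose $\theta=d\log x_1\wedge\dots\wedge d\log x_d$ with $-v(\theta)>A(v)-\delta$. Let $\partial_i=x_i\,\partial/\partial x_i$.

\step{1} In this step we bound Taylor coefficients.

Replacing $x_i$ by $\phi$ multiplies $\theta$ by $\partial_i\phi/\phi$. Hence $v(\partial_i\phi)\ge v(\phi)-\delta$ for all $\phi$. The projection of $F$ onto $F^px^J$ is $\prod_i(1-(\partial_i-J_i)^{p-1})$, so it lowers $v$ by at most $d(p-1)\delta$. By induction on $e$, the terms in \eqref{e-cartier} satisfy
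\[
v(\phi_J^qx^J)\ge v(\phi)-d(q-1)\delta.
\]
Let $\tau=\sum_I\tau_IT^I\colon F\to F[[T_1,\dots,T_d]]$ be the $\kappa$-homomorphism with $\tau_0=\mathrm{id}$ and $\tau(x_i)=x_i(1+T_i)$. Modulo $(T_1^q,\dots,T_d^q)$ we have $\tau(\phi)=\sum\phi_J^qx^J(1+T)^J$. For $I\neq0$, choosing $|I|<q\le p|I|$ gives
\begin{equation}\label{e-taylor}
v(\tau_I\phi)>v(\phi)-\rho|I|\qquad(\phi\ne0).
\end{equation}

\step{2} In this step we construct $w$.

Write $F=\kappa(x,y)$ with $y\neq0$ and $\kappa[x,y]=\kappa[x,U]/(\Pi)$. Choose a finite set $\mathcal A$ of non-zero elements of $\kappa[x,y]$ containing the $x_i$, $y$ and $\partial_U\Pi(x,y)$. Take it so large that $u(\theta)$ and the $u(\cI_i)$, for varying valuations $u$, are continuous functions of $(u(\phi))_{\phi\in\mathcal A}$. This is possible as $X$ is projective.

Let $n\gg0$. By (T5) there is $w_0=c\ord_P$, with $c\in\Q_{\ge0}$, which is as close to $v$ on $\mathcal A$ as we like and satisfies \eqref{e-taylor} for $\phi\in\mathcal A$ and $0<|I|\le n$. Let $\mathcal T$ be the completion of $F[T]$ for the valuation
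\[
\tilde w\Bigl(\sum a_IT^I\Bigr)=\min_I\,\bigl(w_0(a_I)+2\rho|I|\bigr).
\]
Let $y_n$ be the part of $\tau(y)$ of degree at most $n$. For a fixed $\Psi\in\kappa[x,U]$, consider the polynomial $\Psi(\tau(x),y_n)$. It agrees with $\tau(\Psi(x,y))$ in degrees at most $n$. Its coefficient of $T^I$ has $w_0\ge-C-\rho|I|$, with $C$ independent of $n$ and $w_0$. So its part of degree $>n$ has $\tilde w\ge\rho n-C$.

It follows that $\tilde w(\Pi(\tau(x),y_n))\ge\rho n-C$. Moreover, if $\Psi$ is a fixed representative of $\phi\in\mathcal A$, then $\Psi(\tau(x),y_n)=\phi(1+\xi)$ with $\tilde w(\xi)>0$. In particular $\partial_U\Pi(\tau(x),y_n)$ is a unit of $\mathcal T$ of bounded valuation. By Hensel's lemma, $\Pi(\tau(x),U)$ has a root $y_\infty\in\mathcal T$ with $\tilde w(y_\infty-y_n)\ge\rho n-C'$, where $C'$ is independent of $n$.

The homomorphism $\kappa[x,y]\to\mathcal T$ given by $x\mapsto\tau(x)$ and $y\mapsto y_\infty$ is injective, since the $\tau(x_i)$ are algebraically independent. Let $w$ be the pull-back of $\tilde w$. Then $w=w_0$ on $\mathcal A$.

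\step{3} In this step we check that $w$ has the required properties.

The valuation $\tilde w$ is divisorial on $F(T)$. So its restriction to $\kappa(\tau(x))$ is divisorial or trivial. As $F/\kappa(x)$ is finite, the same holds for $w$.

The derivation $(1+T_i)\partial/\partial T_i$ lowers $\tilde w$ by at most $2\rho$. It restricts to $\partial_i$, because $F/\kappa(x)$ is separable. Hence $w(\partial_i\phi/\phi)\ge-2\rho$ for all $\phi\in F^*$. Every logarithmic form is $\det(\partial_i\phi_j/\phi_j)\,\theta$ for some $\phi_j$. Therefore $A(w)\le-w(\theta)+2d\rho$. Since $w(\theta)$ is close to $v(\theta)\ge-A(v)$, we conclude by taking $\delta$ small.
\end{proof}

\subsection{A relative Izumi inequality}

\begin{lemma}\label{l-izumi}
Let $g\colon X\to V$ be a fibration and $H$ a $g$-ample Cartier divisor. Let $P,P'$ be prime divisors over $X$. Suppose that the generic point $y$ of the image of $P'$ in $V$ lies in the image of $P$. There is $C>0$ such that
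\[
\ord_P(D)\le C(\ord_{P'}(D)+a)
\]
for all $a\ge0$ and all effective $\Q$-Cartier $D$ with $D\sim_\Q aH$ over a neighbourhood of $y$.
\end{lemma}

\begin{proof}
On a normal modification containing $P$, choose a point $y'\in P$ over $y$. Then $\ord_P(D)$ is at most the multiplicity of $D$ at $y'$. By the second part of (T4), we may therefore assume that $P$ and $P'$ have the same image in $V$.

Consider the normal variety $\Spec_V\bigoplus_{a\ge0}g_*\cO_X(aH)$. The formula $\sum s_a\mapsto\min_a(\ord_P(s_a)+a)$ defines a divisorial valuation on it, centred at the point of the zero section over $y$. The same holds for $P'$. Apply the first part of (T4).
\end{proof}

\section{Weighted rings and the Cartier operator}

Let $F/\kappa$ be as above, let $\Lambda$ be a lattice, and grade the group algebra $F[\Lambda]$ by $\Lambda$. From now on, elements of graded rings are homogeneous. Fix $\lambda_0\in\Lambda$ and an $F$-linear identification $F[\Lambda]_{\lambda_0}=\Omega^d_{F/\kappa}$. The Cartier operator extends to additive maps
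\[
\Phi^e\colon F[\Lambda]_{q\lambda-(q-1)\lambda_0}\to F[\Lambda]_\lambda,\qquad \Phi^e(u^q\omega)=u\,\Car^e(\omega),
\]
where $u$ has degree $\lambda-\lambda_0$ and $\omega$ is a top form.

A \emph{graded valuation} is a real function $\nu$ on the non-zero elements of $F[\Lambda]$ which vanishes on $\kappa^*$, is additive on products, and satisfies $\nu(s+s')\ge\min(\nu(s),\nu(s'))$ in each degree. Such functions, and the weights below, are given the value $+\infty$ at $0$.

\begin{definition}
A \textbf{weighted ring} is a graded $\kappa$-subalgebra $S\subseteq F[\Lambda]$, with a real function $\wt$ on its non-zero elements, such that the following conditions hold for some integer $r>0$.
\begin{itemize}
\item[(W1)] Every element of $F[\Lambda]$ is a ratio of elements of $S$, and $S\subseteq\cO(U_0)[\Lambda]$ for some affine variety $U_0$ with function field $F$.
\item[(W2)] $\wt(ss')\ge\wt(s)+\wt(s')$, and $\wt=0$ on $\kappa^*$.
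\item[(W3)] If $\lambda\in r\Lambda$ and $s\in S_{q\lambda-(q-1)\lambda_0}$, then $\Phi^e(s)\in S_\lambda$ and $\wt(\Phi^es)\ge\wt(s)/q$.
\end{itemize}
For $s\in S_\lambda$ we put
\[
\chi(s)=\sup\Bigl\{\min_i\wt(s_i): s=\sum s_i,\ s_i\in S_\lambda\Bigr\},\qquad \hat\chi(s)=\lim_{n\to\infty}\frac{\chi(s^n)}n.
\]
\end{definition}

By (W1) there is a non-zero $c\in S$ such that $S[1/c]=\cO(U)[\Lambda]$, where $U$ is smooth and affine and $S[1/c]_{\lambda_0}=\Omega^d(U)$. Indeed, shrink $U_0$ and take a common denominator of generators of $\cO(U_0)[\Lambda]$. We fix such a $c$.

\begin{lemma}\label{l-star}
Let $\theta$ be a logarithmic form. Suppose that $b$ and $\theta b$ lie in $S$ and that $\deg(\theta b)\in r\Lambda$. Then $\chi(\theta b)\ge\hat\chi(b)$.
\end{lemma}

\begin{proof}
We have $\theta b^q=(\theta b)b^{q-1}\in S$ and $\Phi^e(\theta b^q)=\theta b$. As $\Phi^e$ is additive, (W2) and (W3) give $q\chi(\theta b)\ge\chi(\theta b)+\chi(b^{q-1})$. Let $e\to\infty$.
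\end{proof}

The next proposition is our main tool.

\begin{proposition}\label{p-key}
Let $S$ be a weighted ring and $\mu$ a graded valuation with $\mu\ge\wt$ on $S$. Let $\Sigma\ni1$ be a multiplicative set of elements of $S$ on which $\hat\chi\ge0$ and $\mu=0$. For every non-zero $s\in cS$ there is a graded valuation $\nu$ such that:
\begin{itemize}
\item[(i)] $\nu\ge\wt$ on $S$, and $\nu=0$ on $\Sigma$;
\item[(ii)] $\nu(\theta)\ge0$ for every logarithmic form $\theta$;
\item[(iii)] $\nu(s)=\sup_{u\in\Sigma}\hat\chi(us)\le\mu(s)$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a function $\nu$ from the elements of $S$ to $\R\cup\{\infty\}$ \emph{admissible} if
\[
\nu(ab)\ge\nu(a)+\nu(b),\qquad \nu(a+b)\ge\min(\nu(a),\nu(b)),\qquad \nu(a^n)=n\nu(a),
\]
and $\nu(\theta b)\ge\nu(b)$ for all $\theta,b$ as in Lemma \ref{l-star}. That lemma and the binomial formula show that $\hat\chi$ is admissible, and clearly $\wt\le\hat\chi\le\mu$.

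Put $\chi_0(b)=\sup_{u\in\Sigma}\hat\chi(ub)$. This is an increasing limit for divisibility in $\Sigma$, and we may restrict to $u$ of degree in $r\Lambda$. So $\chi_0$ is admissible and $\hat\chi\le\chi_0\le\mu$. On the multiplicative set $\Sigma'=\{us^n:u\in\Sigma,\ n\ge0\}$ we have $\chi_0(us^n)=n\chi_0(s)$.

By Zorn's lemma there is a maximal admissible $\nu\ge\chi_0$ that equals $\chi_0$ on $\Sigma'$. If $\nu(a)<\infty$, the increasing limit
\[
\nu_a(b)=\lim_{n\to\infty}\bigl(\nu(a^nb)-n\nu(a)\bigr)
\]
is admissible. It is at least $\nu$, and $\nu_a(ab)=\nu(a)+\nu_a(b)$. For $a\in\Sigma'$ it equals $\chi_0$ on $\Sigma'$, so $\nu_a=\nu$. Thus $\nu(ab)=\nu(a)+\nu(b)$ whenever one factor lies in $\Sigma'$. This implies $\nu_a=\nu$ on $\Sigma'$ for every $a$ with $\nu(a)<\infty$, and hence $\nu_a=\nu$ by maximality. So $\nu$ is additive on all products.

The elements with $\nu=\infty$ span a graded prime ideal. It does not contain $c$, as $c$ divides $s$. If it is non-zero, it corresponds to a proper subvariety $U'\subset U$. Choose $x_1,\dots,x_d\in\cO(U)$ that are \'etale coordinates at the generic point of $U'$, with $x_1$ vanishing on $U'$. Let $\theta$ be the corresponding logarithmic form. Put $b=x_1\cdots x_d\,c'$, where $c'$ is a unit of $S[1/c]$ chosen so that $b,\theta b\in S$ and $\deg(\theta b)\in r\Lambda$. Then $\nu(\theta b)<\infty=\nu(b)$, a contradiction.

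So $\nu$ extends to a graded valuation, and it satisfies (i) and (iii). For every $\theta$ there is a non-zero $b$ as in Lemma \ref{l-star}, which gives (ii).
\end{proof}

\section{Nefness of the relative log canonical divisor}\label{s-nef}

We work in Set-up \ref{setup}. Fix an ample and globally generated Cartier divisor $H$ on $X$. Fix a rational section $\omega_0$ of $\omega_{X/Z}$ and take $K_{X/Z}=\dv\omega_0$.

For use in Section \ref{s-gluing}, we also fix a model $\pi\colon Y\to X$, a prime divisor $P\subset Y$, and a rational number $\eps>0$ which is at most the coefficient of $P$ in $\Delta_Y$. If $P$ is horizontal, we require $P_\be$ to be integral. We allow $\eps=0$ too, in which case $P$ plays no role.

Let $F=\K(X_\be)$, $\Lambda=\Z^2$ and $\lambda_0=(0,1)$. We identify $\phi\in F[\Lambda]_{\lambda_0}$ with $\phi\omega_0$. If $s$ is the function $\phi\ne0$ placed in degree $(a,m)$, put
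\[
\dv(s)=\dv\phi+aH+mL.
\]
This is a $\Q$-Cartier $\Q$-divisor on $X\times_ZZ'$ for a suitable $Z'$. For $a,m\ge0$, let $S_{a,m}$ consist of $0$ and of those $s$ for which
\begin{equation}\label{e-weight}
\pi^*\dv(s)-m\eps P\ge\pi^*f^*D
\end{equation}
holds on $Y\times_ZZ'$ for some $\Q$-divisor $D$ on $Z'$. Let $\wt(s)$ be the degree of the largest such $D$. It does not depend on $Z'$.

\begin{lemma}\label{l-ring}
The ring $S=\bigoplus_{a,m\ge0}S_{a,m}$ is a weighted ring over $\K$, for any $r$ such that $rL$ is Cartier and $r\eps\in\Z$. More precisely, in (W3), if $s$ satisfies \eqref{e-weight} over a dense open subset of $Z'$, then $\Phi^es$ satisfies it there with $D/q$ in place of $D$.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) are clear. It suffices to check \eqref{e-weight} along $P$ and along the divisors that are not $\pi$-exceptional. Let $Q$ be one of these, and let $b\ge0$ be its coefficient in $\Delta_Y-\eps P$. Let $o(s)$ be the coefficient of $Q$ in the left side of \eqref{e-weight}. The function $o$ is additive, and $o(\omega)=\ord_Q\omega+b$ for a form $\omega$. Write $s=u^q\omega$.

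If $Q$ is vertical, \eqref{e-vertical} gives $o(\Phi^es)\ge o(s)/q+b(1-1/q)\ge o(s)/q$. If $Q$ is horizontal, \eqref{e-horizontal} applied on $Y_\be$ gives
\begin{equation}\label{e-order}
o(\Phi^es)\ge o(s)/q-(1-b)(1-1/q).
\end{equation}
The right side is $>-1$ and the left side is an integer, so $o(\Phi^es)\ge0$.
\end{proof}

\begin{proposition}\label{p-positive}
If $\mu$ is a graded valuation with $\mu\ge\wt$ on $S$, then $\mu\ge0$ on $S$.
\end{proposition}

\begin{proof}
Let $0\ne s\in S$ and $n>0$. Apply Proposition \ref{p-key} to $cs^n$ with $\Sigma=\{1\}$. Let $v$ be the restriction of $\nu$ to $F$. There are real numbers $\ell_H,\ell_L$ such that
\[
\nu(s')=v(\dv s')+a\ell_H+m\ell_L
\]
for every $s'$ of degree $(a,m)$. Condition (ii) says that $\ell_L\ge A(v)$, and $A(v)\ge0$ by Proposition \ref{p-approx}. Some global section of $H$ does not vanish at the centre of $v$. Its weight is non-negative, so $\ell_H\ge0$. Hence $\nu\ge0$ on $S$, and $0\le\nu(cs^n)\le\mu(c)+n\mu(s)$. Let $n\to\infty$.
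\end{proof}

We obtain valuations $\mu$ by intersecting with curve classes.

\begin{lemma}\label{l-test}
Let $Q$ be a prime divisor on a normal projective variety, and let $\beta$ be the intersection of $Q$ with $\dim Q-1$ nef classes. There is $C\ge0$ such that $D\cdot\beta\ge-C\ord_Q(D)$ for every effective $\Q$-Cartier divisor $D$.
\end{lemma}

\begin{proof}
Choose an effective Cartier divisor $Q+Q'$ with $Q'$ not containing $Q$. Choose an effective Cartier divisor $Q''\ge Q'$ not containing $Q$. Then $\Gamma=Q+Q'-Q''$ is Cartier and $\Gamma\le Q$. The divisor $D-\ord_Q(D)\Gamma$ is effective and does not contain $Q$, so it is non-negative on $\beta$.
\end{proof}

For $0\ne s\in S_{a,m}$, take the largest $D$ in \eqref{e-weight}. Let $D_s$ be the push-forward of $\dv(s)-f^*D$ to $X$, divided by the degree of $Z'\to Z$. Being a norm, $D_s$ is $\Q$-Cartier, and its formation commutes with birational pull-back. It is effective, and
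\begin{equation}\label{e-norm}
D_s\sim_\Q aH+mL-f^*D',\qquad\deg D'=\wt(s),\qquad\ord_P(D_s)\ge m\eps.
\end{equation}
If $Q$ is a prime divisor over $X_\be$ defined over $k(Z)$, then $\ord_Q(D_s)=\ord_Q(\dv s)$.

\begin{theorem}\label{t-nef}
In Set-up \ref{setup}, if $L$ is $f$-nef, then $L$ is nef.
\end{theorem}

\begin{proof}
Let $\sigma\subset X$ be a horizontal curve. After a base change, $\sigma$ is a section, and some model contains a prime divisor $Q$ with image $\sigma$ and with $Q_\be$ integral. Let $\beta$ be the intersection of $Q$ with ample classes, scaled to have degree $1$ over $Z$. Then $\beta$ pushes forward to $\sigma$.

Take $\eps=0$. By Lemma \ref{l-test} and \eqref{e-norm}, the graded valuation
\[
\mu(s)=(aH+mL)\cdot\sigma+C\ord_Q(\dv s)
\]
satisfies $\mu\ge\wt$. For each $m>0$, the divisor $H+mL$ is $f$-ample. So a multiple of it has a section on $X_\be$ that does not vanish at $\sigma_\be$. Proposition \ref{p-positive} gives $(H+mL)\cdot\sigma\ge0$. Let $m\to\infty$.
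\end{proof}

\section{The exceptional locus}

\begin{setup}\label{setup2}
In Set-up \ref{setup}, assume that $L$ is $f$-semiample and that $(X_\be,\Delta_\be)$ has a log resolution. Write $f=h\circ g$, where $g\colon X\to V$ is the fibration defined by $L$ over $Z$. Choose $r>0$ such that $rL$ is Cartier and $rL\sim g^*N$ with $N$ $h$-very ample. By Theorem \ref{t-nef}, $N$ is nef. The components of $\EE(N)$ are horizontal.

These data are compatible with base change. So we assume that the log resolution comes from a model $\pi\colon Y\to X$, and that its boundary components, its strata and the components of $\EE(N)_\be$ are defined over $k(Z)$. An \emph{lc image} is the closure in $V$ of the image of a stratum of $(Y_\be,\Delta_{Y,\be})$.
\end{setup}

\subsection{Adjunction to the components}

A stratum may be inseparable over its image. For this reason the following adjunction statement involves a finite cover.

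\begin{proposition}\label{p-adjunction}
In Set-up \ref{setup2}, let $T$ be a component of $\EE(N)$ and $n=\dim T-1$. Then:
\begin{itemize}
\item[(i)] $T$ is an lc image;
\item[(ii)] after a base change, there is a finite surjective morphism $T'\to T$ such that $T'\to Z$ is a reduced fibration and $K_{T'/Z}\cdot N^n\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E\subseteq Y_\be$ be minimal among the strata whose image contains $T_\be$. Write $L|_E=K_E+\Delta_E$ by adjunction. Let $S$ be the ring of Section \ref{s-nef} with $\eps=0$.

\step{1} In this step we construct a ring of initial terms on $E$.

Let $x_1,\dots,x_j$ be local equations, defined over $k(Z)$, of the boundary components through $E$. They all have coefficient $1$, so $\pi^*L$ is Cartier at the generic point of $E$. Given $0\ne s\in F[\Lambda]_\lambda$, divide it by the appropriate power $x_1^{\iota_1}$ and restrict to $x_1=0$. Then divide by $x_2^{\iota_2}$ and restrict to $x_2=0$, and so on. We obtain a non-zero rational section $\ini(s)$ on $E$, which we place in degree $(\lambda,\iota)\in\Lambda_E=\Lambda\times\Z^j$.

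The map $s\mapsto\iota$ is a valuation for the lexicographic order. Its associated graded ring is $F_E[\Lambda_E]$, where $F_E=\K(E)$. We again write $\lambda_0$ for $(\lambda_0,0)$. The Poincar\'e residue identifies the piece of degree $\lambda_0$ with the rational top forms on $E$.

Complete the $x_i$ by lifts of a $p$-basis of $F_E$. In the resulting expansion \eqref{e-cartier}, the initial terms of the summands cannot cancel. Therefore
\begin{equation}\label{e-initial}
\ini(\Phi^es)=\Phi^e(\ini s)
\end{equation}
whenever the right side is defined and non-zero.

Let $G\subseteq F_E[\Lambda_E]$ be spanned by the initial terms of elements of $S$. For $0\ne b\in G$, let $\wt(b)$ be the supremum of $\deg D$ over all $Z'$ and all $\Q$-divisors $D$ on $Z'$ with the following property: \emph{locally on $Z'$}, we have $b=\ini(s)$ for some $s\in S$ defined over $k(Z')$ with $\dv(s)\ge f^*D$. Conditions (W2) and (W3) follow from Lemma \ref{l-ring} and \eqref{e-initial}. Every element of $F_E[\Lambda_E]$ is a ratio of elements of $G$. The rest of (W1) and the finiteness of $\wt$ will follow from the next step.

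\step{2} In this step we apply Proposition \ref{p-key} and prove (i).

Put $Y_0=Y$. Let $Q_i\subset Y_{i-1}$ be the closure of the stratum $x_1=\dots=x_i=0$ through $E$, and let $Y_i$ be its normalisation. After a base change, all $Y_i\to Z$ are reduced fibrations. As in Lemma \ref{l-test}, choose Cartier divisors $\Gamma_i\le Q_i$ that equal $Q_i$ near the generic point of $E$.

An element $b$ of degree $\gamma=(a,m,\iota)$ is a rational section of
\[
[\gamma]=\Bigl(aH+mL-\sum\iota_i\Gamma_i\Bigr)\Big|_{Y_j}.
\]
Let $\dv(b)$ be its divisor. If $b=\ini(s)$, it is obtained from $\dv(s)$ by successively subtracting $\iota_i\Gamma_i$ and restricting to $Y_i$. These operations preserve effectivity. So for $b\in G$ and $D$ as in Step 1, $\dv(b)$ is at least the pull-back of $D$. In particular $\dv(b)$ is effective on $E$, which gives (W1).

Suppose first that the image of $Y_j$ in $V$ is larger than $T$. After a base change, choose a prime divisor $Q$ over $Y_j$ with image $T$ and with $Q_\be$ integral. Let $\beta$ be the intersection of $Q$ with $N^n$ and with ample classes, scaled to have degree $1$ over $Z$. Then $L\cdot\beta=0$, since $T$ is null. Taking norms and using Lemma \ref{l-test}, we get
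\[
\wt(b)\le\mu(b):=[\gamma]\cdot\beta+C\ord_Q(\dv b).
\]
If the image of $Y_j$ is $T$, the same holds with $Q=Y_j$ and without the last term.

Let $\Sigma\subset G$ consist of the initial terms of those sections of the divisors $mN$ on $V_\be$ that do not vanish identically on $T_\be$. Then $\mu=0$ on $\Sigma$. By (T2), there is a constant $C_0$ such that
\begin{equation}\label{e-fujita}
G_{mr\lambda_0}\text{ is spanned by elements of weight}\ge-C_0\text{ for all }m\gg0.
\end{equation}
Hence $\hat\chi\ge0$ on $\Sigma$.

Fix a logarithmic form $\theta$ on $E$, and a non-zero $s\in cG$ such that $\theta s\in G$ and $\deg(\theta s)\in r\Lambda_E$. From now on $\gamma=\deg(\theta s)$. Let $\nu$ be given by Proposition \ref{p-key}. Write $\nu(b)=v(\dv b)+\ell(\deg b)$, where $v$ is a valuation of $F_E$ and $\ell$ is linear.

Some element of $\Sigma$ of non-zero degree does not vanish at the centre of $v$. Hence $\ell(\lambda_0)=0$. It follows that no element of $\Sigma$ vanishes at this centre, so the image of the centre contains $T_\be$. It also follows that $A(v)\le0$ for the pair $(E,\Delta_E)$. By Lemma \ref{l-snc} and the minimality of $E$, the valuation $v$ is trivial. Putting $\psi=\ell(\gamma)$, we obtain
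\begin{equation}\label{e-linear}
\wt(b)\le\ell(\deg b)\quad(0\ne b\in G),\qquad\ell(\lambda_0)=0,\qquad\sup_{u\in\Sigma}\hat\chi(us)=\psi.
\end{equation}

Suppose that the image of $Y_j$ is not contained in $\EE(N)$. By (T1), some section of some $mN-h^*z$ does not vanish on it. This gives an element of $G_{mr\lambda_0}$ of positive weight, contradicting \eqref{e-linear}. So the image of $Y_j$ is $T$, which proves (i). If $n=0$, then (ii) holds with $T'=Z$. Assume $n>0$.

\step{3} In this step we pass to sheaves on $T$.

Let $\gamma'=(a,m,\iota)\in r\Lambda_E$ with $a,m\ge0$. The initial terms with exponent $\iota$ of local sections of $g_*\cO_X(aH+mL)$ form a subquotient $\cG_{\gamma'}$ of this sheaf. It is a coherent torsion-free sheaf on $T$, and its formation commutes with base change. There are products $\cG_{\gamma'}\otimes\cG_{\gamma''}\to\cG_{\gamma'+\gamma''}$.

By Serre vanishing, for $l\gg0$ the sections of the bundle $h_*(\cG_{\gamma'}(lN))$ lift locally on $Z$. So its geometric generic fibre is $G_{\gamma'+lr\lambda_0}$, and the weight of an element is the degree of the line subbundle that it spans.

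For a coherent sheaf $\cF$ on $T\times_ZZ'$, put
\[
\delta(\cF)=\lim_{l\to\infty}\frac{\deg h_*(\cF(lN))}{h^0(T_\be,lN)}.
\]
The limit exists: since $N^{n+1}\cdot T=0$, the numerator is eventually a polynomial of degree at most $n$. The function $\delta$ is additive in exact sequences. It is unchanged by twisting with $N$, and twisting with $h^*D$ adds $\rk\cF\cdot\deg D$ to it. For a torsion sheaf, it is the sum of the lengths at the points of codimension one, with non-negative coefficients independent of the sheaf. By \eqref{e-linear} and the first part of (T3),
\begin{equation}\label{e-upper}
\delta(\cF)\le2\psi\rk\cF\quad\text{for every subsheaf }\cF\subseteq\cG_{2\gamma},\text{ after any base change.}
\end{equation}

\step{4} In this step we find a subsheaf of $\cG_\gamma$ whose weights are almost maximal.

For $\alpha>0$, call a coherent subsheaf $\cM_\be\subseteq(\cG_\gamma)_\be$ \emph{$\alpha$-good} if, for all $l\gg0$, the space $H^0(T_\be,\cM_\be(lN))$ is spanned by elements of weight $>\psi-\alpha$. We claim that a non-zero one exists.

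By \eqref{e-linear}, choose $u\in\Sigma$ with $\hat\chi(us)>\psi-\alpha/2$. For $q\gg0$, the element $\theta(us)^q=(\theta us)(us)^{q-1}$ is a sum of elements of weight $>q(\psi-\alpha/2)$. Its image under $\Phi^e$ is $\theta us\ne0$. So one summand $s_1$ has $\Phi^e(s_1)\ne0$. Since $u'\Phi^e(b)=\Phi^e(u'^qb)$, the space
\[
\bigoplus_{l\ge0}\Phi^e\bigl(s_1G_{qlr\lambda_0}\bigr)
\]
is a non-zero module over the section ring of $N$ on $V_\be$. It defines a subsheaf of $(\cG_\gamma)_\be$. By \eqref{e-fujita} and (W3), this subsheaf is $\alpha$-good once $C_0/q<\alpha/2$. The claim follows.

By Serre vanishing, a sum of two $\alpha$-good subsheaves is $\alpha$-good. So there is a largest one, and it shrinks as $\alpha$ decreases. For small $\alpha$ its generic stalk is therefore a fixed $\K(T_\be)$-subspace $M\subseteq F_E[\Lambda_E]_\gamma$, of finite dimension $\rho>0$. The ring
\[
F'=\{\phi\in F_E:\phi M\subseteq M\}
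\]
is a field extension of $\K(T_\be)$ of degree at most $\rho$. After a base change, the normalisation of $T_\be$ in $F'$ is the geometric generic fibre of a reduced fibration $T'\to Z$ with $T'$ finite over $T$. We regard $\cO_{T'}$ as a sheaf on $T$. It does not depend on $\alpha$.

\step{5} In this step we prove that $\delta(\cO_{T'})\ge0$.

Fix a small $\alpha$. Over a suitable $Z'$, extend the largest $\alpha$-good subsheaf to the largest subsheaf $\cM\subseteq\cG_\gamma$ with that geometric generic fibre. Then $h_*(\cM(lN))$ is saturated in $h_*(\cG_\gamma(lN))$, and so $\delta(\cM)\ge\rho(\psi-\alpha)$.

Choose $l\gg0$ and elements $e_1,\dots,e_\rho$ of weight $>\psi-\alpha$ that form a basis of the generic stalk of $\cM_\be(lN)$. After enlarging $Z'$, each $e_i$ is a global section of $\cM\otimes\cL_i$, where
\[
\cL_i=\cO(lN-h^*D_i),\qquad\psi-\alpha<\deg D_i\le\psi.
\]
Consider the map
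\[
\bigoplus_{i=1}^\rho\cM\otimes\cL_i\longrightarrow\bigoplus_{i=2}^\rho\cG_{2\gamma}\otimes\cL_1\otimes\cL_i,\qquad(y_i)\longmapsto(e_1y_i-e_iy_1).
\]
The source has rank $\rho^2$ and $\delta\ge-\rho^2\alpha$. Filtering the image by the summands and using \eqref{e-upper}, we see that the image has $\delta\le2\rho^2\alpha$. So the kernel $\cJ$ has $\delta(\cJ)\ge-3\rho^2\alpha$.

Sections of $\cJ$ have the form $(\phi e_i)_i$. This identifies $\cJ$ with a sheaf of rational functions with the same generic stalk as $\cO_{T'}$. Let $\cJ^2$ be the sheaf generated by products of two sections. Since $\cJ^2e_1^2\subseteq\cG_{2\gamma}\otimes\cL_1^2$, inequality \eqref{e-upper} gives $\delta(\cJ^2)\le2\rho\alpha$.

Localise at a point of codimension one of $T\times_ZZ'$. There $\cO_{T'}$ is a semilocal principal ideal domain. As $k$ is infinite, some section $\phi$ of $\cJ$ generates $\cJ\cO_{T'}$. For lattices $\mathcal A,\mathcal B$, let $[\mathcal A:\mathcal B]$ be the length of $\mathcal A/(\mathcal A\cap\mathcal B)$ minus the length of $\mathcal B/(\mathcal A\cap\mathcal B)$. Then
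\[
[\cJ^2:\cJ]\ge[\phi\cJ:\cJ]=[\phi\cO_{T'}:\cO_{T'}]\ge[\cJ:\cO_{T'}].
\]
Summing over these points gives
\[
\delta(\cO_{T'})\ge2\delta(\cJ)-\delta(\cJ^2)\ge-8\rho^2\alpha.
\]
Hence $\delta(\cO_{T'})\ge0$. By Riemann--Roch on the normal variety $T'$, the number $\delta(\cO_{T'})$ is a positive multiple of $-K_{T'/Z}\cdot N^n$. This proves (ii).
\end{proof}

\subsection{Isotriviality}

This is the only place where we need $k=\Fpb$.

\begin{proposition}\label{p-product}
Let $k=\Fpb$, and let $h\colon T\to Z$ be a reduced fibration of relative dimension $n$. Let $N$ be a nef and $h$-ample Cartier divisor with $N^{n+1}=0$ and $K_{T/Z}\cdot N^n\le0$. Then, after a base change, $T\cong T_0\times Z$ over $Z$, and a multiple of $N$ is pulled back from an ample divisor on $T_0$.
\end{proposition}

\begin{proof}
Let $S=\bigoplus_{m\ge0}H^0(T_\be,mN)$, a normal noetherian domain. For $m\ge1$, put
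\[
\tau_m=\bigcap_e\Car^e\bigl(H^0(T_\be,K_{T_\be}+qmN)\bigr)\subseteq H^0(T_\be,K_{T_\be}+mN).
\]
The intersection is decreasing, hence stationary. The sum $\tau=\bigoplus\tau_m$ is a finitely generated $S$-module. It is non-zero, because it contains $\theta b=\Car^e(\theta b^q)$ whenever $\theta$ is logarithmic, $b\in S$ has positive degree, and $\theta b$ is regular.

Let $\mathcal T_m\subseteq h_*\cO_T(K_{T/Z}+mN)$ be the subbundle defined by $\tau_m$ after a base change. By (T2) and \eqref{e-vertical}, there is $C$ such that, for all $q\gg0$, the space $\tau_m$ is spanned by lines of degree at least $-C/q$. So $\mathcal T_m$ is nef.

On the other hand, if $K_{T/Z}+mN-h^*D$ has a non-zero section, then intersecting with $N^n$ gives $\deg D\le0$. By the first part of (T3), $\deg\mathcal T_m=0$. By the second part, $\mathcal T_m$ becomes trivial after a base change. So $\tau_m$ is spanned by global sections of $K_{T/Z}+mN$ on some $T\times_ZZ'$. Every component $Q$ of the divisor of such a section has $N^n\cdot Q=0$.

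Call a rational section of $mN$ on $T_\be$, for $m\in\Z$, \emph{constant} if on some $T\times_ZZ'$ all its polar components $Q$ have $N^n\cdot Q=0$. If it is non-zero, the same then holds for its zeros, because $N^{n+1}=0$. So the constants form a graded $k$-algebra $\mathcal C$ in which non-zero elements are invertible.

Since $N$ is $h$-ample, a non-zero constant has no vertical zero or pole. It follows that $\mathcal C$ and $\K$ are linearly disjoint over $k$. Indeed, given a non-trivial relation $\sum\alpha_i\phi_i=0$, scale the $\alpha_i$ so that they are regular and not all zero at a point $z$. The constant $\sum\alpha_i(z)\phi_i$ vanishes on the fibre over $z$, so it is zero.

Divide $\tau$ by one of the non-zero global sections found above. We get a graded fractional ideal $I$ of $S$ with $1\in I$ and $I=I^0\otimes_k\K$, where $I^0=I\cap\mathcal C$. Let $s\in S\subseteq I$. Write $s=\sum\alpha_i\phi_i$ with $\phi_i\in\mathcal C$ and with $\alpha_i\in\K$ linearly independent over $k$. From $sI^0\subseteq I^0\otimes_k\K$ we get $\phi_iI^0\subseteq I^0$. So $\phi_iI\subseteq I$, and $\phi_i\in S$ by normality.

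Thus $S=S^0\otimes_k\K$ with $S^0=S\cap\mathcal C$. In particular $S^0$ is finitely generated. After a base change, its elements are global sections on $T$, since they have neither horizontal nor vertical poles. The map $S^0_m\otimes_k\cO_Z\to h_*\cO_T(mN)$ is generically an isomorphism, and it is injective on every fibre. So it is an isomorphism, and $T=\Proj S^0\times Z$.
\end{proof}

\section{Gluing}\label{s-gluing}

We work in Set-up \ref{setup2}. Propositions \ref{p-adjunction} and \ref{p-product} describe a finite cover of $\EE(N)$. To descend sections from it, we have to control how its branches meet, including inside the closed fibres.

\subsection{Sections of degree zero}

\begin{proposition}\label{p-separation}
Let $P$ be a prime divisor on a model, with positive coefficient in the crepant pull-back of $\Delta$. If $P$ is horizontal, assume that $P_\be$ is integral. Let $\sigma\subseteq V$ be a section of $h$ with $N\cdot\sigma=0$. If $\sigma$ meets the image $g(P)$ of $P$, then $\sigma\subseteq g(P)$.
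\end{proposition}

\begin{proof}
Suppose not. After a base change, there is a prime divisor $Q$ over $X_\be$, defined over $k(Z)$, whose closure has image $\sigma$ in $V$. Choose a closed point $y\in\sigma\cap g(P)$.

On $V_\be$, choose a section $s_0$ of a positive multiple of $N$ that vanishes on $g(P)_\be$ but not at $\sigma_\be$. For small $\eps>0$, it lies in the ring $S$ attached to $P$ and $\eps$ in Section \ref{s-nef}.

Take a normal projective modification of $X$ that contains $Q$ and on which the ideal of $y$ becomes invertible. It carries an effective $\Q$-Cartier divisor $\Xi$, with coefficients at most $1$, whose support is the preimage of $y$. Let $\beta$ be the intersection of $Q$ with ample classes, scaled to have degree $1$ over $Z$. Then $L\cdot\beta=0$ and $\Xi\cdot\beta>0$.

Apply Lemma \ref{l-izumi} to $P$ and each component of $\Xi$. By \eqref{e-norm}, there is $\eps'>0$ such that $D_s-(\eps'm-a)\Xi$ is effective for all non-zero $s\in S_{a,m}$. Lemma \ref{l-test} then gives
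\[
\wt(s)\le\mu(s):=aH\cdot\beta-(\eps'm-a)\,\Xi\cdot\beta+C\ord_Q(\dv s).
\]
The function $\mu$ is a graded valuation, and $\mu(s_0)<0$. This contradicts Proposition \ref{p-positive}.
\end{proof}

\subsection{Intersections of branches}

In the next statement the ground field is $k$, and log discrepancies refer to the total space $(X,\Delta)$.

\begin{proposition}\label{p-intersection}
Let $U\to V$ be \'etale. Let $T_1,T_2\subseteq U$ be irreducible components of preimages of lc images, and let $y$ be a generic point of $T_1\cap T_2$. Then there is a valuation $v$ of $k(X)$ with $A(v)\le0$ whose centre on $V$ is the image of $y$.
\end{proposition}

\begin{proof}
Shrink $U$ around $y$ so that it is affine and connected, and so that $r(K_X+\Delta)$ has a nowhere vanishing section $e_0$ on the variety $X_U=X\times_VU$. If $y$ is the generic point of $U$, take $v$ trivial. Otherwise choose a prime divisor $P'$ over $X_U$ with centre $y$ on $U$.

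If $T_i\ne U$, then blowing up a stratum gives a prime divisor over $X_U$ of log discrepancy $0$ with image $T_i$. Let $v_i$ be its valuation. If $T_i=U$, let $v_i$ be trivial. Put
\[
S=\bigoplus_{a\ge0,\ m\in\Z}H^0\bigl(X_U,\lfloor aH+m(K_X+\Delta)\rfloor\bigr),\qquad\wt(s)=v_1(\dv s)+v_2(\dv s),
\]
with $\lambda_0=(0,1)$. This is a weighted ring over $k$. Indeed, the computation giving \eqref{e-order} applies to every prime divisor over $X_U$. We use it with $b\ge0$ for the divisors on $X_U$, and with $b=1$ for the $v_i$.

By Lemma \ref{l-izumi}, we have $\wt(s)\le\mu(s):=C(\ord_{P'}(\dv s)+a)$ for some $C>0$. Let $\Sigma$ be generated by $e_0$ and the functions on $U$ that do not vanish at $y$. Let $\nu$ be given by Proposition \ref{p-key}, and let $v$ be its restriction to $k(X_U)$.

Then $v$ is non-negative on $\cO(U)$ and positive on the ideals of $T_1$ and $T_2$. It is zero on the functions that do not vanish at $y$. So its centre on $U$ is $y$, and it has a centre on $X_U$. As $\nu(e_0)=0$, we have $v(\theta)=\nu(\theta)\ge0$ for every logarithmic form on $X_U$. Logarithmic forms on $X$ pull back to such forms, so the restriction of $v$ to $k(X)$ is as required.
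\end{proof}

\subsection{Descent}

\begin{theorem}\label{t-semiample}
In Set-up \ref{setup2}, if $k=\Fpb$, then $L$ is semiample.
\end{theorem}

\begin{proof}
By (T1), it suffices to show that $N$ is semiample on $\EE=\EE(N)$. Apply Propositions \ref{p-adjunction} and \ref{p-product} to each component. After a base change, and after replacing $N$ by a multiple, we get a finite surjective $Z$-morphism
\[
W=W_0\times Z\longrightarrow\EE.
\]
Here $W$ is normal, each of its components dominates a component of $\EE$, and $N_W$ is pulled back from an ample divisor on $W_0$. In particular, every closed point of $\EE$ lies on a section $\sigma\subseteq\EE$ with $N\cdot\sigma=0$.

Let $\mathcal R=(W\times_VW)_{\rm red}\subseteq W_0\times W_0\times Z$. Let $\mathcal R_1$ be an irreducible component of $\mathcal R$, and let $T\subseteq\EE$ be its image.

\step{1} We show that $T$ is the centre on $V$ of a valuation $v$ of $k(X)$ with $A(v)\le0$.

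Let $V^{\rm sh}$ be the strict henselisation of $V$ at the image of a geometric generic point of $\mathcal R_1$. The scheme $W\times_VV^{\rm sh}$ is a disjoint union of local schemes, which are irreducible because $W$ is normal. The two projections of $\mathcal R_1$ select two of them, $W_1$ and $W_2$, possibly equal.

The product $W_1\times_{V^{\rm sh}}W_2$ is the strict henselisation of $W\times_VW$ at a generic point, so it consists of one point. Hence the images of $W_1$ and $W_2$ meet only in the closed point of $V^{\rm sh}$. By Proposition \ref{p-adjunction}(i), each image is a component of the preimage of an lc image. Descend these components to an \'etale neighbourhood and apply Proposition \ref{p-intersection}.

\step{2} We show that $T$ is horizontal.

Suppose that $T$ lies over $z\in Z$. Then $A(v)<v(f^*z)$, and $v$ is positive on the ideal of $T$. By Proposition \ref{p-approx}, there is a prime divisor $P$ over $X$ with $g(P)\subseteq T$ and $A(P)<\ord_P(f^*z)$.

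Realise $P$ on a normal projective modification $Y_1$ of $X$ which is an isomorphism over the generic point of $Z$. Let $f_1\colon Y_1\to Z$ be the induced map. The coefficient of $P$ in $\Delta_{Y_1}+R(f_1)$ is $\ord_P(f^*z)-A(P)>0$. By Lemma \ref{l-basechange}, after a base change we obtain a vertical prime divisor on a model, with positive coefficient and with image in $\EE$. A section of degree zero through a point of this image contradicts Proposition \ref{p-separation}.

\step{3} We show that $\mathcal R=\mathcal R_0\times Z$ for a closed subset $\mathcal R_0\subseteq W_0\times W_0$.

Since $T$ is horizontal, $(Y,\Delta_Y)$ is log smooth at the centre of $v$. By Lemma \ref{l-snc}, $T$ is an lc image. So either $T=V$, or $T$ is the image of a horizontal divisor of coefficient $1$. By Proposition \ref{p-separation}, every closed point of $T$ lies on a section of degree zero contained in $T$.

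Each such section is dominated by a curve in $\mathcal R_1$. This curve has $N$-degree zero, so both projections to $W_0$ contract it. It therefore has the form $\{(w,w')\}\times Z$. The union of the curves of this form in $\mathcal R_1$ is closed and maps onto $T$. Since $\mathcal R_1\to T$ is finite, this union is $\mathcal R_1$.

\step{4} We descend sections.

Let $y\in\EE$ be a closed point over $z$. Choose a section of $N$ on the fibre $\EE_z$ that does not vanish at $y$. Its pull-back to $W_0\times\{z\}$ extends to a section $\tilde s$ of $N_W$.

The two pull-backs of $\tilde s$ to $\mathcal R$ agree over $z$. The line bundle is trivial on each curve $\{(w,w')\}\times Z$, so by Step 3 they agree everywhere. By (T6), a power of $\tilde s$ descends to $\EE$, and it does not vanish at $y$. Hence $N|_\EE$ is semiample.
\end{proof}

\section{The canonical bundle formula}

\subsection{Property $(\ast)$ case}

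\begin{theorem}\label{t-main}
Let $f\colon X\to Z$ be a fibration from a normal projective variety onto a normal curve over a perfect field $k$ of characteristic $p>0$. Let $(X/Z,B)$ be a GGLC pair satisfying Property $(\ast)$.
\begin{itemize}
\item[(i)] If $K_X+B$ is $f$-nef, then $M_X$ is nef.
\item[(ii)] Suppose that $k$ is algebraic over $\mathbb F_p$ and that $(X_\be,B_\be)$ has a log resolution. If $K_X+B$ is $f$-semiample, then $M_X$ is semiample.
\end{itemize}
\end{theorem}

\begin{proof}
If $\dim X=1$, then $M_X=0$, so assume $\dim X\ge2$. Formula \eqref{e-moduli} is preserved by extension to $\bar k$, and nefness and semiampleness can be checked over $\bar k$. Working on each connected component, we may assume $k=\bar k$.

Let $\rho\colon X'\to X$ and $Z'\to Z$ be as in Lemma \ref{l-basechange}. Write $\rho^*M_X=K_{X'/Z'}+\Delta$. By that lemma and \eqref{e-moduli}, we have $\Delta\ge\rho^*B^h\ge0$. The geometric generic fibre is unchanged, so we are in Set-up \ref{setup}.

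By Theorems \ref{t-nef} and \ref{t-semiample}, the divisor $\rho^*M_X$ is nef in case (i) and semiample in case (ii). Both properties descend along a finite surjective morphism onto a normal variety.
\end{proof}

\begin{remark}
Property $(\ast)$ enters only through \eqref{e-moduli}. The same proof applies to any $\Q$-Cartier divisor $K_{X/Z}+\Delta$ with $\Delta\ge-R(f)$ and with normal log canonical geometric generic fibre. In particular it covers locally stable families over curves with such a generic fibre. Wild fibres are allowed throughout.
\end{remark}

\subsection{The canonical bundle formula in dimension $3$}

In every dimension, Theorem \ref{t-main}(ii) applies to the models $(Y/Z,C)$ of \cite[\S 7.4]{Ben} over $\Fpb$, provided that $K_Y+C$ is semiample over $Z$, as the abundance conjecture predicts. For threefolds this is known.

\begin{corollary}\label{c-three}
Let $f\colon X\to Z$ be a fibration from a normal projective $\Q$-factorial threefold onto a normal curve over $\Fpb$, with $p>5$. Let $(X/Z,B)$ be a dlt GGLC pair with $B\ge0$ and $K_X+B$ $f$-nef. Then there is a projective pair $(Y/Z,C)$ with Property $(\ast)$, birational to $(X/Z,B)$ and crepant to it over the generic point of $Z$, such that $M_Y$ is semiample.
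\end{corollary}

\begin{proof}
By \cite[\S 7.6]{Ben}, there is such a pair with $M_Y$ nef. Let $g\colon Y\to Z$ be its fibration. We use the main results of \cite{Xu} on projective log canonical threefold pairs over algebraically closed fields of characteristic $p>3$. A pseudo-effective log canonical divisor has Kodaira dimension at least $0$, and a nef one of Kodaira dimension at least $1$ is semiample.

Choose reduced divisors $\Sigma_2>\Sigma_1\ge\Sigma_Z$ with $\deg(K_Z+\Sigma_1)\ge0$. Put $C_i=C+g^*(\Sigma_i-\Sigma_Z)$. The pairs $(Y,C_i)$ are log canonical, and $K_Y+C_i=M_Y+g^*(K_Z+\Sigma_i)$ is nef. So $K_Y+C_1$ has Kodaira dimension at least $0$. Hence $K_Y+C_2$ has Kodaira dimension at least $1$, and it is semiample.

Thus $K_Y+C$ is $g$-semiample. Surfaces have log resolutions, so Theorem \ref{t-main}(ii) applies.
\end{proof}

\end{document}
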